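\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\MSO}{\ensuremath{\mathrm{MSO}_1}}
\newcommand{\MSOii}{\ensuremath{\mathrm{MSO}_2}}
\newcommand{\LinH}{\ensuremath{\mathrm{LinH}}}
\newcommand{\XP}{\ensuremath{\mathrm{XP}}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries A Logarithmic Threshold for the Complexity of\\ \MSO{} Model-Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courcelle's theorem makes monadic second-order model-checking tractable on
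graphs of bounded tree-width. For subgraph-closed classes, conditional lower
bounds are known once the tree-width exceeds a sufficiently high power of
$\log n$, while tractable examples reach only $\log n$.

We close this gap. For every language in the linear-time hierarchy there is
an \MSO{} sentence such that membership of an $N$-bit word reduces, in
polynomial time, to checking this sentence on an unlabeled subgraph of
\emph{any} given graph of tree-width at least $2000N$. The linear bound is
optimal. Under the Satisfiability Hypothesis, and with the usual density and
constructibility conditions, tree-width $\log^{1+\varepsilon}n$ therefore
rules out an \XP{} algorithm. Moreover, the statement that all non-uniformly
tractable subgraph-closed classes have tree-width $O(\log n)$ is
\emph{equivalent} to an exponential circuit lower bound for the linear-time
hierarchy. The lower bounds carry over to digraph width measures.
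\end{abstract}

\section{Introduction}

Courcelle~\cite{Cou90} proved that a graph property expressible in monadic
second-order logic with quantification over sets of vertices and of edges
(\MSOii) can be tested in linear time when the tree-width is bounded. The
theorem covers a large family of NP-hard problems at once, and it is natural
to ask how much of it survives when the tree-width may grow with the number
$n$ of vertices.

We study this question for classes closed under taking subgraphs, and we
determine the fastest growth that is compatible with polynomial-time
model-checking. Our lower bounds hold already for \MSO, which has no edge-set
quantifiers. Formal definitions are in Section~\ref{sec:prelim}.

\subsection{Related prior work}

Makowsky and Mari\~no~\cite{MM03} proved intractability for classes of
unbounded tree-width that are closed under topological minors. Closure under
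subgraphs is not enough: their examples can be adapted to tractable
subgraph-closed classes of nearly logarithmic tree-width (see~\cite{KT10}).
Grohe~\cite[Conjecture~8.3]{Gro08} conjectured that a subgraph-closed class is
intractable unless its tree-width is bounded poly-logarithmically. The results
towards this conjecture are easily compared in the following terms.

\begin{definition}\label{def:witness}
A graph class $\cG$ has \emph{witnesses of size $s(m)$} if, for every
sufficiently large $m$, it contains a graph of tree-width at least $m$ with at
most $s(m)$ vertices. The witnesses are \emph{constructible} if such a graph
can be computed from $m$ in time $s(m)^{O(1)}$.
\end{definition}

Thus witnesses of size $2^{m^{1/q}}$ are graphs of tree-width at least
$\log^q n$ that occur at all scales. Following Kreutzer's work on coloured
graphs~\cite{Kre12}, Kreutzer and Tazari~\cite{KT10} showed that \MSOii{}
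model-checking is not in \XP{} on a subgraph-closed class with suitably
constructible witnesses, unless SAT has sub-exponential algorithms. They need
tree-width $\log^q n$ with $q>28$. Ganian, Hlin\v en\'y, Langer,
Obdr\v z\'alek, Rossmanith and Sikdar replaced constructibility by advice, and
edge-set quantifiers by vertex labels.

\begin{theorem}[Ganian et al.~\cite{GHL14}]\label{thm:ganian}
Assume the non-uniform Exponential-Time Hypothesis (ETH). If a subgraph-closed
class $\cG$ has witnesses of size $O(2^{m^{1/q}})$ for every $q$, then \MSO{}
model-checking on the graphs of $\cG$ with $47$ vertex labels is not in \XP.
\end{theorem}

They also show that a single exponent $q>8$ suffices, and they ask whether the
labels can be removed. Amarilli, Bourhis and Senellart~\cite[Theorem~5.5]{ABS16}
removed them in the poly-logarithmic setting, using the polynomial grid-minor
theorem~\cite{CC16}. To our knowledge these are the strongest lower bounds
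available. They leave open the range between $\log n$ and a fixed higher power
of $\log n$.

The choice of hypothesis also needs attention, since two refutations of ETH
were announced in October 2026 (see~\cite{MIT26}). The older Satisfiability
Hypothesis (SH) of Stearns and Hunt~\cite{SH90} is not affected. We therefore
formulate our main result as an unconditional reduction.

\subsection{New contribution}

Let \LinH{} denote the linear-time hierarchy. It contains, for instance,
CNF-SAT.

\begin{theorem}[reformulated as Theorem~\ref{thm:main}]\label{thm:mainI}
For every $A\in\LinH$ there is an \MSO{} sentence $\varphi_A$ with the
following property. Given a word $w\in\{0,1\}^N$ and a graph $G$ with
$\tw(G)\ge 2000N$, one can compute in polynomial time a subgraph $G_w$ of $G$
such that $G_w\models\varphi_A$ if and only if $w\in A$.
\end{theorem}

\begin{corollary}[see Corollary~\ref{cor:transfer}]\label{cor:casesI}
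Let $\cG$ be closed under subgraphs. Unlabeled \MSO{} model-checking on $\cG$
is not in \XP{} in each of the following cases:
\begin{enumerate}[a)]
\item $\cG$ has constructible witnesses of size $2^{O(m^{1/q})}$ for some
$q>1$, and SH holds;
\item $\cG$ has witnesses of size $2^{O(m^{1/q})}$ for some $q>1$, and
non-uniform SH holds;
\item $\cG$ has witnesses of size $2^{o(m/\log m)}$, and non-uniform ETH holds;
\item $\cG$ has witnesses of size $2^{o(m)}$, and some language in \LinH{} has
no circuits of size $2^{o(N)}$.
\end{enumerate}
\end{corollary}

Cases (a) and (b) lower the exponents $28$ and $8$ to the optimal value $1$.
Case (c) strengthens Theorem~\ref{thm:ganian} under its own hypothesis, and is
vacuous if the announced refutations are correct. Case (d) is sharp: for every
$\varepsilon>0$, witnesses of size $2^{\varepsilon m}$ are compatible with an
\XP{} algorithm (Proposition~\ref{prop:easy}).

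The density of witnesses can be dropped if the hardness assumption holds at
all large input lengths. That assumption is then also necessary.

\begin{theorem}[reformulated as Theorem~\ref{thm:equiv}]
The following are equivalent.
\begin{enumerate}[i)]
\item Some language in \LinH{} requires circuits of size $2^{\Omega(N)}$ at all
large lengths $N$.
\item Every subgraph-closed class on which each \MSO{} sentence has
polynomial-size circuits has tree-width $O(\log n)$.
\end{enumerate}
\end{theorem}

Our proof differs from the earlier ones in three respects.
\begin{enumerate}[(I)]
\item It uses no grid or grid-like minor. Grids cannot give a linear bound,
because some graphs of tree-width $k$ only have grid minors with $O(k/\log k)$
vertices~\cite{RST94}. Instead, our formula compares the sizes of two vertex
sets by guessing disjoint paths between them, and derives addition from these
comparisons.
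\item The paths for different comparisons need not be disjoint from each
other, so there is no multicommodity routing and no flow--cut gap.
\item To pass from \MSOii{} to \MSO{} we reduce the arboricity rather than the
maximum degree. The known degree reduction loses a poly-logarithmic
factor~\cite{CC15}. We arrange all the paths in one bounded fractional load,
and then the spectral sparsifiers of Chu, Cohen, Pachocki and
Peng~\cite{CCPP18} lose only a constant.
\end{enumerate}
We retain two ideas from earlier lower bounds. The input is written on a tree
by pendant decorations, as in~\cite{KT10}, and the host graph may be supplied
as advice, as in~\cite{GHL14}.

\paragraph*{Paper organization}
Section~\ref{sec:prelim} collects definitions and cited results.
Section~\ref{sec:key} builds the interpretation, and Section~\ref{sec:main}
derives the lower bounds. Section~\ref{sec:opt} proves their optimality.
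Digraph width measures are treated in Section~\ref{sec:directed}, and open
questions in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple, and logarithms are binary. We write $N(C)$ for
the set of vertices outside $C$ with a neighbour in $C$, and $\partial S$ for
the set of edges with exactly one end in $S$. For edge weights $x$ we put
$x(\partial S)=\sum_{e\in\partial S}x_e$. A graph is \emph{$\kappa$-sparse} if
every subgraph $H$ has at most $\kappa|V(H)|$ edges. A \emph{linkage} between
disjoint vertex sets $U,R$ of equal size is a family of $|U|$ vertex-disjoint
paths, each joining a vertex of $U$ to a vertex of $R$.

A \emph{branch vertex} is a vertex of degree at least three. In a connected
graph with a branch vertex, the edges split into \emph{threads}. A thread
starts at a branch vertex and runs through vertices of degree two. It ends at
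another branch vertex (a \emph{link}), at the same one (a \emph{loop}), or at a
leaf.

\subsection{MSO logic on graphs}

Formulas of \MSO{} use adjacency and quantify over vertices and vertex sets.
Formulas of \MSOii{} use incidence and may also quantify over edges and edge
sets. No labels are available in either logic.

\begin{theorem}[Courcelle~\cite{Cou03}]\label{thm:sparse}
For every $\kappa$ and every \MSOii{} sentence $\psi$ there is an \MSO{}
sentence that is equivalent to $\psi$ on all $\kappa$-sparse graphs.
\end{theorem}

Up to equivalence there are finitely many \MSOii{} sentences of quantifier
rank at most $q$. Those true in a graph form its \emph{$q$-type}. We use two
standard consequences of the composition method (see~\cite{Mak04}). First, the
$q$-type of a disjoint union is computable from the $q$-types of the summands.
Second, there are integers $t\ge3$ and $\pi\ge1$, computable from $q$, such
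that shortening a thread of length at least $t+\pi$ by $\pi$ edges preserves
the $q$-type. Shortening all threads in this way as far as possible gives the
\emph{$q$-reduced graph}.

\subsection{Model-checking and circuits}

The problem $\MC(\MSO,\cG)$ asks whether $G\models\varphi$, for $G\in\cG$ and
an \MSO{} sentence $\varphi$. It is in \XP{} if it can be solved in time
$O(|V(G)|^{f(|\varphi|)})$ for a computable $f$. We call $\cG$ \emph{easy for
\MSO} if, for every \MSO{} sentence $\varphi$, there are circuits of size
$n^{O(1)}$ that decide $G\models\varphi$ from the adjacency matrix of any
$n$-vertex graph $G\in\cG$. Membership in \XP{} implies easiness. The same
terms are used for \MSOii.

\subsection{The linear-time hierarchy}

The class \LinH{} consists of the languages accepted in linear time by
alternating multitape Turing machines with a bounded number of alternations.
It is closed under Boolean operations and under quantification over strings of
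linear length. It contains deterministic logarithmic space~\cite{Nep70}, and
hence also CNF-SAT.

A word $w\in\{0,1\}^N$, $N\ge1$, is represented by the structure
\[
\langle w\rangle=\big(\{1,\dots,N\},\,<,\,+,\,\{p:w_p=1\}\big),
\]
in which $+$ is a ternary relation.

\begin{theorem}[Lynch~\cite{Lyn82}, More and Olive~\cite{MO97}]\label{thm:linh}
For every $A\in\LinH$ there is a monadic second-order sentence $\chi$ such
that, for all non-empty $w$, we have $w\in A$ if and only if
$\langle w\rangle\models\chi$.
\end{theorem}

SH states that, for every $\varepsilon>0$, CNF-SAT on inputs of length $N$
cannot be solved in time $O(2^{N^{1-\varepsilon}})$. Non-uniform SH says the
same about circuit size. Non-uniform ETH states that $v$-variable 3-SAT has no
circuits of size $2^{o(v)}$.

\section{Key Technical Concepts}\label{sec:key}

\paragraph*{Proof outline}
We first find a long path with small trees attached, and write the positions
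$1,\dots,N$ along it. Position $p$ receives $\nu(p)$ special vertices, where
$\nu(p)-1$ is the exponent of $2$ in $p$. At the far end of the path we put
about $\log N$ further vertices $r_1,r_2,\dots$. A formula determines $\nu(p)$
by linking the special vertices of $p$ to an initial segment of the $r_c$. The
values of $\nu$ determine the binary digits of all positions, and hence
addition.

Only a $2^{1-c}$ fraction of the positions has a $c$-th special vertex. We can
therefore afford about $c^2$ alternative routes for each such vertex, every
route carrying a fraction of about $1/c^2$. The total load on any vertex is
then bounded, which is what allows us to make the graph sparse.

\subsection{Linked combs}

\begin{definition}
A \emph{comb of order $h$} in a graph $G$ consists of a path $P$, disjoint
trees $T_1,\dots,T_h$ (the \emph{legs}), and vertices $a_i\in V(T_i)\setminus
V(P)$ (the \emph{tips}). Each $T_i$ has at least seven vertices and meets $P$
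in a single vertex $b_i$ (its \emph{base}). The path $P$ runs from $b_1$ to
$b_h$ and visits the bases in order.

For disjoint sets $I,I'\subseteq\{1,\dots,h\}$ of equal size, the comb is
\emph{$(I,I')$-linked} if there is a linkage between $\{a_i:i\in I\}$ and
$\{a_i:i\in I'\}$ whose inner vertices lie outside the comb.
\end{definition}

The next lemma adapts the technique of growing a tree while advancing a
separation, used in~\cite{DJGT99,LS15} and for the webs of~\cite{KT10}. As only
prescribed pairs have to be linked, it runs in polynomial time without any loss
from approximating separators.

\begin{lemma}\label{lem:comb}
Given a graph $G$ with $\tw(G)\ge 8h+42$ and a list of pairs $(I_c,I'_c)$ as
above, one can find in polynomial time a comb of order $h$ that is
$(I_c,I'_c)$-linked for every $c$, together with the linkages.
\end{lemma}

\begin{proof}
A \emph{state} is a triple $(C,T,P)$. Here $C$ is a non-empty connected vertex
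set with $X:=N(C)\neq\emptyset$, $T$ is a tree in $G-C$ containing $X$, and $P$
is a path in $T$ with a chosen direction. The legs of the state are the
components of $T-E(P)$, so each leg contains exactly one vertex of $P$. A leg
is \emph{active} if it meets $X$, and \emph{full} if it contains seven vertices
of $X$. We maintain the following invariant:
\begin{quote}
every leg contains at most seven vertices of $X$, and at most $h+6$ legs are
active.
\end{quote}
Initially we choose a vertex $v$ in each component of $G$, and create a state
with $T=P=\{v\}$ for each component that remains of it after deleting $v$.

Processing a state either produces the comb, or produces a non-empty set
$Y\subseteq C$ with $|Y|\le h$ and a new state $(C',T',P')$ for every component
$C'$ of $G[C\setminus Y]$. Note that $\emptyset\ne N(C')\subseteq X\cup Y$.

\emph{Case 1: some active leg is not full.} Take a vertex $x\in X$ of this leg
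and a neighbour $y\in C$ of $x$. Put $Y=\{y\}$, $T'=T+xy$ and $P'=P$.

\emph{Case 2: all active legs are full, and there are fewer than $h$ of them.}
Let $b$ be the vertex of $P$ in the last active leg. Take a vertex $x\in X$ of
this leg and a neighbour $y\in C$ of $x$, and put $Y=\{y\}$. Obtain $T'$ from
$T+xy$ by deleting all legs after $b$. Let $P'$ follow $P$ up to $b$ and then
follow $T'$ to $y$. The last active leg splits into at most seven active legs,
and $\{y\}$ is one more leg. So at most $(h-2)+8$ legs are active.

\emph{Case 3: all active legs are full, and there are at least $h$ of them.}
Let $T_1,\dots,T_h$ be the first $h$ active legs, and choose tips $a_i\in
(X\cap V(T_i))\setminus V(P)$. For each $c$, let $X_1,X_2$ be the sets of tips
indexed by $I_c,I'_c$. Look for a linkage between them in the graph
$G[C\cup X_1\cup X_2]$ with all edges inside $X_1\cup X_2$ removed. If all
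these linkages exist, truncate $P$ and output the comb.

Otherwise, for some $c$, Menger's theorem gives an $X_1$--$X_2$ separator $Z$
in that graph with $|Z|<|X_1|$. It also gives $|Z|$ disjoint $X_1$--$X_2$ paths
with inner vertices in $C$, each containing exactly one vertex of $Z$. Put
$Y=Z\cap C$. Both $X_1\setminus Z$ and $X_2\setminus Z$ are non-empty and have
neighbours in the connected set $C$, so $Y\ne\emptyset$.

A component $C'$ of $G[C\setminus Y]$ cannot have neighbours in both
$X_1\setminus Z$ and $X_2\setminus Z$. By symmetry assume it has none in
$X_2\setminus Z$. For each $y\in Y$, add to $T$ the part of its path that joins
$y$ to $X_2$. This part ends in $X_2\setminus Z$ and meets $Z$ only in $y$, so
it avoids $C'$. Let $T'$ be the resulting tree and $P'=P$. Every leg that gains
a vertex $y$ has its tip outside $N(C')$. Hence the invariant is preserved.

\smallskip
The sets $Y$ of different states are disjoint, so at most $|V(G)|$ states are
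processed. Suppose that no comb is found. Then the bags $X\cup Y$, arranged
along the recursion tree below the initial bags $\{v\}$, form a tree-decomposition
of each component of $G$. Every bag has at most $7(h+6)+h$ vertices, which
contradicts $\tw(G)\ge8h+42$.
\end{proof}

\subsection{Sparse subgraphs that preserve cuts}

We need the following form of the Kadison--Singer theorem of Marcus, Spielman
and Srivastava~\cite{MSS15}. The norm is the operator norm.

\begin{theorem}[Kyng, Luh and Song~\cite{KLS20}; Ezeunala and
Jiang~\cite{EJ26}]\label{thm:ks}
There is a constant $K$ such that, for all positive semidefinite rational
matrices $H_1,\dots,H_r$ of rank one, there are signs $s_i\in\{-1,1\}$ with
\[
\Big\|\sum_i s_iH_i\Big\|\le K\,\Big\|\sum_i H_i^2\Big\|^{1/2}.
\]
Such signs can be computed in deterministic polynomial time.
\end{theorem}

Existence is proved in~\cite{KLS20} with $K=4$. The algorithm, with $K=13$, is
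from the preprint~\cite{EJ26}. We use the algorithm only for the running time
of our reduction, and none of our non-uniform results depends on it.

The existence part of the next lemma is due to Chu, Cohen, Pachocki and
Peng~\cite{CCPP18}. We include a proof by repeated halving (compare~\cite{PZ23})
in order to obtain the algorithmic statement.

\begin{lemma}\label{lem:sparsify}
There is a constant $\kappa$ with the following property. Given a graph $J$
with positive rational edge weights $x$, one can compute in polynomial time a
$\kappa$-sparse spanning subgraph $J'$ with positive edge weights $y$ such that
\[
x(\partial S)\le y(\partial S)\le 3\,x(\partial S)
\qquad\text{for all }S\subseteq V(J).
\]
\end{lemma}

\begin{proof}
Choose one vertex in each component of $J$, and let $V_0$ be the set of the
remaining vertices. For an edge $e=uv$ let $g_e\neq0$ be the restriction of
$\mathbf 1_u-\mathbf 1_v$ to $V_0$. The matrix $L=\sum_e x_eg_eg_e^{\top}$ is
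positive definite. Gaussian elimination and scaling by powers of two give an
invertible rational matrix $W$ with $\frac14I\preceq WLW^{\top}\preceq I$. Put
$v_e=Wg_e$ and $\ell_e=x_e\|v_e\|^2>0$.

For $U\subseteq V(J)$, the matrix $\sum_{e\subseteq U}x_ev_ev_e^{\top}$ has norm
at most $1$ and rank at most $|U|$. Taking the trace gives
$\sum_{e\subseteq U}\ell_e\le|U|$. So if $U\neq\emptyset$, some vertex of $J[U]$
is incident there with edges of total $\ell$-value at most $2$. By removing such
vertices one at a time, we assign to each edge $e$ an end $\tau(e)$ so that
\[
\sum_{e:\,\tau(e)=v}\ell_e\le2\qquad\text{for every vertex }v.
\]
Choose rational $\theta_e$ with $\|v_e\|/2\le\theta_e\le\|v_e\|$, and define
\[
u_e=(v_e,\ \theta_e\mathbf 1_{\tau(e)})\in\mathbb Q^{V_0}\oplus\mathbb Q^{V(J)},
\qquad H_e=x_eu_eu_e^{\top}.
\]
Then $\tr H_e\le2\ell_e$. The two diagonal blocks of the positive semidefinite
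matrix $\sum_eH_e$ have norms at most $1$ and $2$, so $\sum_eH_e\preceq4I$.

Fix a constant $j_0$ with $\sum_{j\ge j_0}K(10\cdot2^{-j})^{1/2}\le\frac18$. Take
$j_1\ge j_0$, polynomially bounded, with $\ell_e>2^{-j_1-1}$ for all $e$. Start
with multipliers $\mu_e=1$, and perform rounds $j=j_1,j_1-1,\dots,j_0$. In round
$j$, apply Theorem~\ref{thm:ks} to the matrices $\mu_eH_e$ with
$0<\mu_e\ell_e\le2^{-j}$, and replace each such $\mu_e$ by $(1+s_e)\mu_e$. By
induction, after round $j$ every non-zero $\mu_e$ satisfies
$\mu_e\ell_e>2^{-j}$.

The matrices signed in round $j$ satisfy $(\mu_eH_e)^2\preceq2^{1-j}\mu_eH_e$.
Hence, provided $\sum_e\mu_eH_e\preceq5I$ before the round, this sum changes by
at most $K(10\cdot2^{-j})^{1/2}$ in norm. By the choice of $j_0$ the proviso
always holds, and at the end
\begin{equation}\label{eq:error}
\Big\|\sum_e(\mu_e-1)H_e\Big\|\le\frac18 .
\end{equation}
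Let $J'$ consist of the edges with $\mu_e>0$, and put $y_e=2\mu_ex_e$.

The first diagonal block of~\eqref{eq:error}, with $WLW^{\top}\succeq\frac14I$,
gives $L\preceq\sum_ey_eg_eg_e^{\top}\preceq3L$. Given $S$, subtract a constant
from $\mathbf 1_S$ on each component so that it vanishes outside $V_0$.
Evaluating the quadratic forms at this vector gives the cut inequalities.

The second diagonal block gives $\sum_{\tau(e)=v}\mu_ex_e\theta_e^2\le3$ for
every $v$. Each non-zero term is at least $\mu_e\ell_e/4>2^{-j_0-2}$. So at most
$\kappa:=12\cdot2^{j_0}$ edges of $J'$ are assigned to any vertex, and $J'$ is
$\kappa$-sparse.
\end{proof}

\subsection{Interpreting addition}

We can now prove the central lemma. The constant $\kappa$ is that of
Lemma~\ref{lem:sparsify}.

\begin{lemma}\label{lem:key}
There is a fixed tuple of \MSOii{} formulas with the following property. Given
$N\ge1$ and a graph $G$ with $\tw(G)\ge2000N$, one can compute in polynomial time
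a set $E_0\subseteq E(G)$ and distinct edges $e_1,\dots,e_N\in E(G)\setminus E_0$
such that, for every $w\in\{0,1\}^N$, the graph
\[
G_w=\big(V(G),\ E_0\cup\{e_p:w_p=1\}\big)
\]
is $(\kappa+1)$-sparse, and the formulas define a copy of $\langle w\rangle$ on
a set of vertices of $G_w$.
\end{lemma}

\begin{proof}
Let $\nu(p)$ be the largest $c$ such that $2^{c-1}$ divides $p$, and let
$d=\lfloor\log N\rfloor+1$. For $1\le c\le d$ put
\[
n_c=|\{p\le N:\nu(p)\ge c\}|=\lfloor N/2^{c-1}\rfloor,\qquad D_c=3c(c+1).
\]
Then
\begin{equation}\label{eq:sums}
\sum_c\frac1{D_c}\le\frac13,\qquad \sum_cn_c\le2N,\qquad
\sum_cn_cD_c\le3N\sum_{c\ge1}\frac{c(c+1)}{2^{c-1}}=48N .
\end{equation}

\emph{Step 1: the layout.}
We assign roles to the legs of a comb. A \emph{bundle of width $D$} consists of
$2D+1$ consecutive legs: a \emph{root}, followed by $D$ pairs, each formed by a
\emph{port} and a \emph{filler}. The first and last legs of the comb are
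\emph{end legs}. Between them we place
\begin{itemize}
\item a bundle $(p,c)$ of width $D_c$ for all $1\le p\le N$ and
$1\le c\le\nu(p)$, in lexicographic order, and then
\item a bundle of width $n_cD_c$, called \emph{hub $c$}, for $c=1,\dots,d$.
\end{itemize}
By~\eqref{eq:sums} this takes $h\le2+3N+4\cdot48N\le197N$ legs, so
$8h+42\le2000N$. Let $I_c$ index the ports of all bundles $(p,c)$, and let $I'_c$
index the ports of hub $c$. Both sets have size $n_cD_c$. Apply
Lemma~\ref{lem:comb} to these pairs.

Let $u_{p,c}$ and $r_c$ be the bases of the roots of bundle $(p,c)$ and of hub
$c$. Put
\[
U_p=\{u_{p,1},\dots,u_{p,\nu(p)}\},\qquad R_c=\{r_1,\dots,r_c\}.
\]

\emph{Step 2: a sparse graph with many linkages.}
Extend the $c$-th linkage through the legs from the tips to the bases. This gives
a family $\cL_c$ of disjoint paths that meet $P$ only in their ends and avoid all
legs other than ports. Let $J$ be the union of the paths of all $\cL_c$, with
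weights
\[
x_e=\sum\{1/D_c:\ e\text{ lies on a path of }\cL_c\}.
\]
By~\eqref{eq:sums}, the edges at any vertex have total weight at most $2/3$. The
base of a port is incident with just one edge of $J$. Apply
Lemma~\ref{lem:sparsify} to get $J'$ and $y$. The cut inequalities for single
vertices show that the total $y$-weight is at most $2$ at every vertex, and at
most $1$ at the base of a port.

\medskip\noindent\textbf{Claim.}
\emph{For every $p$, the graph $P\cup J'$ contains a linkage between $U_p$ and
$R_{\nu(p)}$.}

\medskip
Write $U=U_p$ and $R=R_{\nu(p)}$, and give each edge of $P$ capacity $1$. For
each $c\le\nu(p)$ and each port of bundle $(p,c)$, send $1/D_c$ units of flow as
follows. Go from $u_{p,c}$ along $P$ to the base of the port, follow its path in
$\cL_c$ to hub $c$, and go along $P$ to $r_c$. Different bundles occupy disjoint
segments of $P$, so an edge of $P$ carries at most one unit. An edge $e$ of $J$
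carries at most $x_e$. Hence, for every vertex set $S$,
\[
|U\cap S|-|R\cap S|\ \le\ |E(P)\cap\partial S|+x(\partial S)
\ \le\ |E(P)\cap\partial S|+y(\partial S).
\]
By the max-flow min-cut theorem, $P\cup J'$ with capacities $1$ and $y$ carries a
flow with supply $1$ at each vertex of $U$ and demand $1$ at each vertex of $R$.
We may assume that each edge is used in one direction only.

At most one unit of this flow visits any vertex:
\begin{itemize}
\item At a vertex outside $P$, inflow equals outflow, and their sum is at most $2$.
\item A vertex of $P$ outside $U\cup R$ has at most three incident edges, each of
capacity at most $1$. Either its inflow or its outflow uses at most one edge.
\item A vertex of $U$ has just two incident edges, both of capacity $1$. If one
brought flow in, the other would have to carry more than $1$. So it has no
inflow. Symmetrically, a vertex of $R$ has no outflow.
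\end{itemize}
The flow has value $|U|$, so every $U$--$R$ separator has at least $|U|$ vertices.
Menger's theorem proves the claim.

\medskip
\emph{Step 3: the graph $G_w$.}
Compute one such linkage for each $p$. Let $F$ be the union of $P$ and these $N$
linkages. For each leg other than a port, attach to $F$ a subtree of that leg
containing its base. The number of edges of the subtree, which we call the
\emph{mark} of the base, is as follows.
\[
\begin{array}{l|c|c|c|c|c}
\text{leg}&\text{filler}&\text{root of }(p,1)&\text{root of }(p,c),\ c\ge2
&\text{root of a hub}&\text{end leg}\\ \hline
\text{mark}&1&2+w_p&4&5&6
\end{array}
\]
These subtrees exist because legs have at least seven vertices. For the root of
$(p,1)$ we choose the two possible subtrees to differ in a single edge $e_p$. This
defines $E_0$ and $G_w$. The edges of $G_w$ are covered by $J'$ and one tree, so
$G_w$ is $(\kappa+1)$-sparse.

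\medskip
\emph{Step 4: decoding.}
We show that each of the following is \MSOii-definable in $G_w$, by formulas that
do not depend on $G$, $N$ or $w$.

\smallskip
(a) \emph{The graph $F$ and the marks.}
Call a vertex $v$ \emph{outer} if, for some $u\ne v$, it lies in a component of
$G_w-u$ with at most six vertices. Every vertex outside $F$ is outer, as it is
either isolated or a non-base vertex of an attached subtree.

No vertex $v$ of $F$ is outer. If $u\notin V(F)$, then the component of $v$
contains $F$, which has more than six vertices. Let $u\in V(F)$. Every vertex of
$F$ lies on a path of $F$ with both ends on $P$. So the component of $v$ meets
$P$, and thus contains an end of $P$ together with its seven-vertex subtree.

Hence $F$ is the subgraph induced by the non-outer vertices. The mark of a vertex
of $F$ is the number of outer vertices reachable from it through outer vertices
only. This number is at most six, and it is zero for unmarked vertices.

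\smallskip
(b) \emph{The path $P$ and its order.}
An edge belongs to $P$ if and only if it lies on a path of $F$ that starts at a
marked vertex and whose inner vertices have degree two in $F$. Indeed, $F$ can
leave $P$ only at the base of a port, which then has degree three. Conversely,
the ends of $P$ are marked, and there is a marked vertex between any two port
bases. We direct $P$ so that the marks $2,3$ precede the marks $5$.

\smallskip
(c) \emph{Positions and letters.}
The vertices with mark $2$ or $3$ are $u_{1,1},\dots,u_{N,1}$, in this order. They
represent the positions $1,\dots,N$, and mark $3$ represents the letter $1$. The
set $U_p$ consists of $u_{p,1}$ and the vertices with mark $4$ that follow it with
no other position in between. The vertices with mark $5$ are $r_1,\dots,r_d$, and
we use $r_c$ to represent the index $c$.

\smallskip
(d) \emph{The function $\nu$.}
The existence of a linkage between $U_p$ and $R_c$ is expressed as follows. There
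is an edge set in which each vertex of $U_p\cup R_c$ has degree one, every other
vertex has degree zero or two, and no two vertices of $U_p$, and no two of $R_c$,
are connected. Such an edge set forces $|U_p|=|R_c|$, that is, $c=\nu(p)$. By the
Claim and the choice of $F$, it exists when $c=\nu(p)$.

\smallskip
(e) \emph{Addition.}
The binary digit of $p$ with value $2^{c-1}$ equals $1$ if and only if there is a
position $p'\le p$ with $\nu(p')\ge c$, and the largest such $p'$ has $\nu(p')=c$.
This holds because that $p'$ equals $2^{c-1}\lfloor p/2^{c-1}\rfloor$. When two
positions are added, there is a carry into digit $c$ exactly if, for some $c'<c$,
both have digit $c'$ equal to $1$, and at each digit strictly between $c'$ and $c$
at least one of them has a $1$. So $p+p'=p''$ is expressed by checking the $d$
digits of the sum and the absence of a final carry.
\end{proof}

\section{The Main Theorem}\label{sec:main}

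\begin{theorem}[cf.\ Theorem~\ref{thm:mainI}]\label{thm:main}
For every $A\in\LinH$ there is an \MSO{} sentence $\varphi_A$ with the following
property. Given $N\ge1$ and a graph $G$ with $\tw(G)\ge2000N$, one can compute in
polynomial time a set $E_0\subseteq E(G)$ and edges $e_1,\dots,e_N$ of $G$ such
that, for all $w\in\{0,1\}^N$,
\[
w\in A\iff\big(V(G),\ E_0\cup\{e_p:w_p=1\}\big)\models\varphi_A .
\]
\end{theorem}

\begin{proof}
Let $\chi$ define $A$ as in Theorem~\ref{thm:linh}. Relativize its quantifiers to
the positions, and replace its atoms by the formulas of Lemma~\ref{lem:key}. The
resulting \MSOii{} sentence holds in $G_w$ if and only if $w\in A$. All the graphs
$G_w$ are $(\kappa+1)$-sparse, so Theorem~\ref{thm:sparse} turns it into the
required \MSO{} sentence.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $\cG$ be a subgraph-closed class with witnesses of size $s(m)$.
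\begin{enumerate}[i)]
\item If $\cG$ is easy for \MSO, then every language in \LinH{} has circuits of
size $s(2000N)^{O(1)}$.
\item If $\MC(\MSO,\cG)$ is in \XP{} and the witnesses are constructible, then
every language in \LinH{} can be decided in time $s(2000N)^{O(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A\in\LinH$, and let $G$ be a witness for $m=2000N$. All the graphs $G_w$
belong to $\cG$ and have the vertex set of $G$. Each entry of their adjacency
matrix is a constant or a single bit $w_p$. Substituting these entries into the
circuit for $\varphi_A$ proves (i). For (ii), construct $G$, compute $G_w$, and
run the model-checking algorithm with $\varphi_A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:casesI}]
Suppose that $\MC(\MSO,\cG)$ is in \XP. In cases (a) and (b),
Corollary~\ref{cor:transfer} solves CNF-SAT in time, respectively circuit size,
$2^{O(N^{1/q})}$. Case (d) is immediate from part (i).

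In case (c), a 3-CNF formula with $v$ variables and $O(v)$ clauses has an encoding
with $N=O(v\log v)$ bits. Its satisfiability is therefore decided by circuits of
size $2^{o(N/\log N)}=2^{o(v)}$. By the Sparsification Lemma~\cite{IPZ01}, 3-SAT
then has circuits of size $O(2^{\varepsilon v})$ for every $\varepsilon>0$. The
smallest circuits thus have size $2^{o(v)}$.
\end{proof}

Every language of the polynomial-time hierarchy lies in \LinH{} after polynomial
padding. So Corollary~\ref{cor:transfer} also recovers the sub-exponential
simulations of that hierarchy obtained in~\cite{KT10,GHL14,ABS16} for
poly-logarithmically unbounded tree-width.

\section{Optimality of the Main Theorem}\label{sec:opt}

For a square $m=r^2$, let $\Gamma_m$ be the simple graph underlying the
Margulis--Gabber--Galil expander on $\mathbb Z_r\times\mathbb Z_r$
(see~\cite[Section~8]{HLW06}). It has maximum degree at most $8$, and its adjacency
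relation is computable in logarithmic space. Expansion implies
$\tw(\Gamma_m)\ge\gamma m$ for a constant $\gamma>0$ and all large
$m$~\cite{GM09}. As $\Gamma_m$ has at most $2^{4m}$ spanning subgraphs, the linear
bound of Lemma~\ref{lem:key} is optimal.

\subsection{Tractable classes of logarithmic tree-width}

The following is a variant of the examples in~\cite{MM03,KT10}. It shows that
$2^{o(m)}$ in Corollary~\ref{cor:casesI}(d) cannot be replaced by
$2^{\varepsilon m}$.

\begin{proposition}\label{prop:easy}
For every $\varepsilon>0$ there is a subgraph-closed class $\cG$ with constructible
witnesses of size $2^{\varepsilon m}$ such that $\MC(\MSOii,\cG)$ is in \XP.
\end{proposition}

\begin{proof}
Fix a rational $\eta$ with $0<\eta<\varepsilon\gamma/4$. Replace each edge of
$\Gamma_m$ by a path of length $2^{\lceil\eta m\rceil}$, and let $\cG$ consist of
all subgraphs of these graphs. Subdivision does not decrease tree-width, so $\cG$
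has the stated witnesses.

For a sentence of quantifier rank $q$, it suffices to compute the $q$-type of each
component $H$ of the input. If $\tw(H)\le2$, use Courcelle's theorem. Otherwise $H$
contains a cycle, and so $|V(H)|\ge2^{\eta m}$. It has at most $m$ branch vertices,
each of degree at most $8$. Its $q$-reduced graph thus has $O_q(m)$ vertices and
edges, and exhaustive evaluation takes time $2^{O_q(m)}\le|V(H)|^{O_q(1/\eta)}$.
\end{proof}

\subsection{An equivalence with circuit lower bounds}

For $0<\alpha\le1$ consider the following statement.
\begin{quote}
$(\mathrm H_\alpha)$\quad There are $A\in\LinH$ and $\delta>0$ such that, for all
sufficiently large $N$, every circuit deciding $A$ on $\{0,1\}^N$ has size at least
$2^{\delta N^\alpha}$.
\end{quote}
For $\alpha<1$ this follows from the version of non-uniform SH that asserts
hardness at all large lengths. We do not know how to derive $(\mathrm H_1)$ from a
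hypothesis about SAT. The next theorem shows that it is exactly what a logarithmic
bound requires.

\begin{theorem}\label{thm:equiv}
For $0<\alpha\le1$ the following are equivalent:
\begin{enumerate}[a)]
\item $(\mathrm H_\alpha)$;
\item every subgraph-closed class that is easy for \MSO{} has tree-width
$O(\log^{1/\alpha}n)$;
\item every subgraph-closed class that is easy for \MSOii{} has tree-width
$O(\log^{1/\alpha}n)$.
\end{enumerate}
\end{theorem}

To prove it, we need a reduction in the opposite direction. It must describe an
unlabeled subgraph of a subdivided $\Gamma_m$ by $O(m)$ bits, whereas listing its
threads would take $\Theta(m\log m)$ bits. We choose the subdivision so that most
links reveal their location through their length.

\begin{lemma}\label{lem:encode}
For every sufficiently large square $m$ and every integer $M\ge m^{10}$ there is a
subdivision $\Gamma(m,M)$ of $\Gamma_m$, with all edges replaced by paths of length
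between $M$ and $2M$, such that the following holds.

For each \MSOii{} sentence $\varphi$ there are a language $A\in\LinH$, a constant
$C$ and a polynomial-time algorithm, all independent of $m$ and $M$. The algorithm
receives the table of path lengths and a connected graph $H$ with $\tw(H)\ge3$ that
is isomorphic to a subgraph of $\Gamma(m,M)$. It outputs a word $z$ of length $Cm$
such that $z\in A$ if and only if $H\models\varphi$.
\end{lemma}

\begin{proof}
Put $D=\lceil\log m\rceil$, and call a path of $\Gamma_m$ \emph{short} if it has
between $1$ and $D$ edges. There are at most $2m8^D\le16m^4$ short paths. Give each
edge the length $M+o_e$, with $o_e$ chosen independently and uniformly from
$\{1,\dots,Q\}$, where $Q=256m^8$. Two distinct short paths have equal total length
with probability at most $1/Q$, and there are fewer than $Q$ pairs. So we can fix
lengths for which all short paths have different totals. For large $m$ we have
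$M>DQ$, and every other path is then longer than all short paths. This defines
$\Gamma(m,M)$.

Consider an embedding of $H$ in $\Gamma(m,M)$, which the algorithm does not know.
Branch vertices of $H$ go to vertices of $\Gamma_m$, and links correspond to
internally disjoint paths of $\Gamma_m$ with no common edge. From the length of a
link, the algorithm can tell whether its path is short and, if so, which path it
is. At most $4m/D$ links are not short.

Let $B$ be the set of branch vertices incident with a short link. For $u\in B$ let
$\sigma(u)$ be the set of short links at $u$. For $v\in V(\Gamma_m)$ let
$\sigma'(v)$ be the set of short links whose path ends in $v$. The embedding gives a
bijection $\iota\colon B\to\{v:\sigma'(v)\ne\emptyset\}$ with
$\sigma'(\iota(u))=\sigma(u)$. The algorithm finds some bijection with this property
by grouping equal sets. It extends $\iota$ arbitrarily to an injection of all branch
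vertices into $V(\Gamma_m)$.

Let $q$ be the quantifier rank of $\varphi$. The word $z$ records the following,
with all lengths taken in the $q$-reduced graph:
\begin{itemize}
\item for each vertex of $\Gamma_m$, whether it is in the image of $\iota$, whether
it is in $\iota(B)$, and the lengths of the loops and leaf-ending threads at its
preimage;
\item for each edge of $\Gamma_m$, the length of the short link whose path uses it,
or zero if there is none;
\item for each remaining link, the images of its ends and its length.
\end{itemize}
The first two items take $O_q(m)$ bits, and the third takes
$(4m/D)\cdot O_q(\log m)=O_q(m)$ bits. Pad $z$ to length exactly $Cm$.

A copy of the $q$-reduced graph can be computed from $z$ in logarithmic space. In
particular, a short link is recovered by following the recorded edges from a vertex
of $\iota(B)$ to the next such vertex. This copy has $O_q(|z|)$ vertices and edges.
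Let $A$ be the set of well-formed words whose decoded graph satisfies $\varphi$. In
a prenex form of $\varphi$, each quantifier ranges over strings of length
$O_q(|z|)$, and the quantifier-free part can be evaluated in logarithmic space.
Hence $A\in\LinH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume (a), witnessed by $A$ and $\delta$. Let $G$ be an $n$-vertex graph in an
easy subgraph-closed class, and put $N=\lfloor\tw(G)/2000\rfloor$. As in
Corollary~\ref{cor:transfer}, the language $A$ has a circuit of size $n^{O(1)}$ at
length $N$, provided $N\ge1$. So either $N$ is bounded or
$\delta N^\alpha=O(\log n)$. This proves (b). Clearly (b) implies (c).

Now suppose that (a) fails. We construct a class that violates (c). Enumerate the
\MSOii{} sentences as $\varphi_1,\varphi_2,\dots$, and let $A_i$ and $C_i$ be given
by Lemma~\ref{lem:encode}. For each $j$ define
\[
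B_j=\{\,0^a\,1\,\mathrm{bin}_j(i)\,z:\ a\ge0,\ i\le j,\ z\in A_i\,\}\in\LinH,
\qquad K_j=j+1+\max_{i\le j}C_i,
\]
where $\mathrm{bin}_j(i)$ is the $j$-bit representation of $i$. Since (a) fails,
there are infinitely many lengths $N$ at which $B_j$ has a circuit of size at most
$2^{(N/(2K_j))^\alpha/j}$.

We choose such lengths $N_1,N_2,\dots$ in turn. Let $m_j$ be the largest square not
exceeding $N_j/K_j$, and put
\[
M_j=\big\lceil2^{m_j^\alpha/j}\big\rceil,\qquad G_j=\Gamma(m_j,M_j).
\]
Take $N_j$ so large that Lemma~\ref{lem:encode} applies, $m_j\ge N_j/(2K_j)$,
$M_j\ge N_j$, and, for $j>1$, $M_j>|V(G_{j-1})|$. The circuit for $B_j$ at length
$N_j$ then has size at most $M_j$. By padding, it decides $A_i$ at length $C_im_j$
for all $i\le j$.

Let $\cG$ be the class of all graphs isomorphic to a subgraph of some $G_j$. We have
$|V(G_j)|\le m_j+8m_jM_j\le M_j^2$, and so $\log|V(G_j)|\le4m_j^\alpha/j$. Therefore
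\[
\tw(G_j)\ \ge\ \gamma m_j\ \ge\ \gamma\,(j/4)^{1/\alpha}\log^{1/\alpha}|V(G_j)| ,
\]
and the tree-width of $\cG$ is not $O(\log^{1/\alpha}n)$.

It remains to show that $\cG$ is easy for \MSOii. Fix a quantifier rank $q$, and
choose $i_0$ so that $q$-types are determined by $\varphi_1,\dots,\varphi_{i_0}$. It
suffices to evaluate these sentences on each component $H$ of an $n$-vertex input.
If $\tw(H)\le2$, use Courcelle's theorem. Otherwise $H$ contains a cycle of some
$G_j$, so $M_j\le|V(H)|<M_{j+1}$, and this determines $j$. If $j<i_0$, then $H$ has
bounded size. If $j\ge i_0$, apply Lemma~\ref{lem:encode} and the circuit for $B_j$.
The algorithm needs the length tables and the circuits only for those $j$ with
$M_j\le n$. They form advice of size $n^{O(1)}$, so we obtain polynomial-size
circuits.
\end{proof}

\section{Implications for Directed Width Measures}\label{sec:directed}

Ganian et al.~\cite{GHL14} used Theorem~\ref{thm:ganian} to limit the digraph width
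measures that are monotone under subdigraphs and support labeled \MSO{}
model-checking. We obtain a logarithmic limit, with no labels and no density
condition. Let $U(D)$ be the undirected graph underlying a digraph $D$.

\begin{theorem}
Assume $(\mathrm H_\alpha)$. Let $\omega$ be a digraph width measure such that
\begin{enumerate}[a)]
\item $\omega$ does not increase under taking subdigraphs, and
\item \MSO{} model-checking on digraphs is in \XP{} with parameter
$\omega(D)+|\varphi|$.
\end{enumerate}
Then for every $k$ there is a constant $C_k$ such that every digraph $D$ with
$n\ge2$ vertices and $\omega(D)\le k$ satisfies
$\tw(U(D))\le C_k\log^{1/\alpha}n$.
\end{theorem}

\begin{proof}
Let $A$ and $\delta$ witness $(\mathrm H_\alpha)$, and let
$N=\lfloor\tw(U(D))/2000\rfloor$. We may assume that $N$ is large. Apply
Theorem~\ref{thm:main} to $G=U(D)$, and let $D_w$ consist of the vertices of $D$ and
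the arcs lying over edges of $G_w$. By (a), $\omega(D_w)\le k$. In $\varphi_A$,
replace adjacency by the existence of an arc in either direction. The resulting
sentence holds in $D_w$ if and only if $w\in A$. By (b), $A$ has a circuit of size
$n^{O_k(1)}$ at length $N$. Hence $\delta N^\alpha=O_k(\log n)$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Tree-width $k$ lets a fixed \MSO{} sentence simulate the linear-time hierarchy on
$\Omega(k)$ bits, and subdivided expanders allow no more. The fastest growth of
tree-width in an easy subgraph-closed class is thus governed by the circuit
complexity of \LinH, and it is the same for \MSO{} and \MSOii. Under
$(\mathrm H_1)$ it is logarithmic.

Two questions remain. First, we have not classified the classes below the threshold,
where tractability may depend on more than tree-width. Second, our threshold is sharp
for \XP. For fixed-parameter tractability, $(\mathrm H_1)$ gives the same bound
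$O(\log n)$, and we do not know whether it can be improved to $o(\log n)$.

\end{document}
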